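\documentclass[aps, pre, preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Optimal kernel method for unknown corrections to scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The accuracy of a finite-size scaling analysis is limited by the
  corrections to scaling that are left out of the fit. If they decay
  as $L^{-\omega}$ and an independent sample costs $L^{\kappa}$, the
  usual estimate of the computer time for an accuracy $\epsilon$ of a
  critical exponent is $\epsilon^{-2-\kappa/\omega}$. We propose a
  kernel for Gaussian process regression that represents all of the
  omitted power-law corrections without knowledge of their number or
  their exponents. Under analyticity assumptions on the scaling law,
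  we prove that it reduces the time to $\epsilon^{-\pi/\vartheta}$,
  where $\cos\vartheta=\kappa/(\kappa+2\omega)$, up to logarithms for
  a convergent series of corrections and an arbitrarily small power
  for an asymptotic one. We also prove that no method has a better
  worst-case exponent, and that an analysis with a bounded number of
  preassigned system sizes cannot improve on the usual one. We obtain
  the optimal exponents for the critical temperature and the leading
  correction exponent as well. The method provides a confidence region
  and a goodness-of-fit test that are valid for a finite data set.
\end{abstract}
\maketitle

\section{Introduction}
A universality class is identified by its critical exponents, and
numerical work usually obtains them by finite-size
scaling\cite{Cardy}. The scaling law holds only asymptotically.
Irrelevant variables, their products, nonlinear scaling fields, and
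analytic backgrounds generate an infinite series of
corrections\cite{Wegner}, whose exponents are rarely known in advance.
Small systems give precise data with large corrections, whereas large
systems give noisy data with small corrections. This conflict
determines how accurately an exponent can be measured in a given
computer time.

Least-squares analyses keep a few correction terms and discard the
sizes for which the others are
visible\cite{Slevin,Beach,Hasenbusch,Ferrenberg}. Harada removed the
need for a parametric scaling function by Gaussian process
regression\cite{Harada11}, and then included corrections through a
composite kernel\cite{Harada15}. That kernel describes one irrelevant
variable up to a fixed order. Its convergence was examined
numerically, and the goodness of fit was left as an open problem. Later
work has lowered the cost of the regression by neural
networks\cite{Yoneda} and has extrapolated effective exponents by the
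Shanks transformation\cite{Terasawa}. To our knowledge, no error bound
has been proved for these methods, and the best possible accuracy has
not been determined. The standard estimate of the required effort comes
from a balance between the statistical error and the first omitted
correction (see, e.g., Ref.~\onlinecite{Hasenbusch}).

In this work, we show that this balance is not the true limit. We add
to the composite kernel a term that represents every correction whose
exponent is at least $\omega$, and we call the result the \textit{gap
kernel}. We prove that the error of the inferred parameters then
decreases with a strictly larger power of the computer time, and that
this power is optimal. The results are analytical, and we report no
simulation.

Several ingredients come from other fields. Kernels weighted by a
discretization error are used in probabilistic Richardson
extrapolation\cite{Tuo,Oates,Oates26}, and a Cauchy matrix like ours
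occurs in the spectral reconstruction of lattice
correlators\cite{Hansen}. Monte Carlo extrapolation to all orders was
analyzed in Ref.~\onlinecite{Lemaire} for the case in which all
exponents are known. Power laws given by a harmonic measure are typical
of analytic continuation\cite{Trefethen}. The closest mathematical
result is that of Brown and Grabovsky\cite{Brown}, who found the
exponent $(2/\pi)\arcsin(1/x_0)$ for the extrapolation of a completely
monotone function from $[0,1]$ to a finite point $x_0$. The same
harmonic measure, that of a slit in a half-plane, appears below in the
plane of correction exponents. The pairing of an optimal filter with
two indistinguishable models is standard for linear
problems\cite{Donoho}. Our problem concerns the limit of infinite size
under a cost constraint, and it is nonlinear in the critical
parameters.

In Sec.~\ref{sec:Scaling}, we will state the scaling law and the model
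of the data. In Sec.~\ref{sec:Bayes}, we will introduce the gap kernel
and its test of fit. In Sec.~\ref{sec:Perf}, we will describe the
procedure, prove its convergence rate and its optimality, and compare
it with a fixed cutoff. Section~\ref{sec:Summary} is a summary.

\section{Scaling analysis and the cost of unknown corrections}
\label{sec:Scaling}
Let $A(T,L)$ be a positive observable. We fix a length $L_0\ge1$,
consider integer sizes $L>L_0$, and use the variables
\begin{equation}
  s\equiv\log(L/L_0),\qquad X\equiv(T-T_c)e^{c_1s}.
\end{equation}
For $|X|<1$, we write the scaling law as
\begin{align}
  \log A&=c_2s+F(X,s)+R,\label{eq:law}\\
  F(X,s)&=\sum_{n=0}^{M}f_n(X)e^{-nc_3s}+e^{-\omega s}\phi(X,s).
  \label{eq:F}
\end{align}
The sum is the truncated expansion of Ref.~\onlinecite{Harada15},
applied to $\log A$. We allow $M=0$, in which case $c_3$ is absent. The
term $\phi$ collects the other corrections, and $R$ is a small
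residual. With $v\equiv(s-1)/(s+1)$, we expand in real coefficients as
\begin{equation}
  f_n=\sum_{j\ge0}a_{nj}X^j,\qquad
  \phi=\sum_{j,l\ge0}a'_{jl}X^jv^l,\qquad
  \|F\|^2\equiv\sum a_{nj}^2+\sum (a'_{jl})^2 .
  \label{eq:norm}
\end{equation}
The map $s\mapsto v$ sends $\re s>0$ onto the unit disk. By Parseval's
identity, the norm of a bounded analytic $f_n$ or $\phi$ is at most its
supremum over $|X|<1$, $\re s>0$. Conversely, the Cauchy--Schwarz
inequality and $1-|v|^2=4\re s/|1+s|^2$ give
\begin{equation}
  |f_n|\le2\|F\|,\quad|\phi|\le|1+s|\,\|F\|
  \qquad(|X|\le3/4,\ \re s\ge1).
  \label{eq:point}
\end{equation}

An independent sample costs a time proportional to $L^\kappa$. For a
Markov chain, $\kappa=d+z$, where $d$ is the dimension and $z$ is the
dynamic exponent. We therefore model $N$ runs of durations $b_i$ as
\begin{equation}
  Y_i=\log A(T_i,L_i)+E_i\xi_i,\qquad
  E_i^2=\frac{e^{\kappa s_i}}{b_i},\qquad\sum_ib_i\le B,
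  \label{eq:data}
\end{equation}
where the $\xi_i$ are independent standard Gaussian variables and $B$
is the total time. We define
\begin{equation}
  \ell\equiv\log B,\qquad\delta(s)\equiv B^{-1/2}e^{\kappa s/2}.
\end{equation}
Every allocation of the time then satisfies
\begin{equation}
  \sum_i\delta(s_i)^2/E_i^2\le1.
  \label{eq:budget}
\end{equation}

We make three assumptions.
\begin{itemize}
\item[(A1)] The parameter $\vec q=(T_c,c_1,c_2,c_3)$ lies in a product
  $\mathcal P$ of compact intervals on which $0<c_1<\kappa/2$. If
  $M\ge1$, the interval $[c_3^-,c_3^+]$ of $c_3$ satisfies
  $0<c_3^+<\min(2c_3^-,\omega)$.
\item[(A2)] $\|F\|\le K$, and $|R|\le B^{-1/2}$ at the data points.
\item[(A3)] $|x_*f_0'(x_*)|\ge m>0$ at some $x_*\in[-1/5,1/5]$. For
  statements about $c_3$ only, we also need $|f_1|\ge m$ somewhere in
  this interval.
\end{itemize}
With hyperscaling, $c_1<\kappa/2$ means $z>\alpha/\nu$, the strict form
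of the Li--Sokal bound\cite{LiSokal}. Every nonconstant $f_0$ and
nonzero $f_1$ satisfy (A3) for some $m$.

Assumption (A2) covers the usual expansion in powers of $L$. Suppose
that the terms outside the sum in Eq.~\eqref{eq:F} form a series
$\sum_jh_j(X)e^{-\omega_js}$, with arbitrary real $\omega_j\ge\omega$
and with $h_j$ bounded and analytic in the unit disk. If
$\sum_j\sup|h_j|<\infty$, we call the series \textit{convergent}, and
(A2) holds with $R=0$. If, for every $\Omega$, some finite part of it
has an error $O(e^{-\Omega s})$ uniformly in $X$, we call it
\textit{asymptotic}. In that case we fix any $\eta>0$ and take
$\Omega>1/(2\eta)$. Then (A2) holds for $s\ge\eta\ell$ and large $B$,
with $K$ depending on $\eta$.

A small change of a parameter changes $\log A$ by a multiple of
$e^{ys}$ or $se^{ys}$, where
\begin{equation}
  y=c_1\ \text{for }T_c,\qquad y=0\ \text{for }c_1,c_2,\qquad
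  y=-c_3\ \text{for }c_3.
  \label{eq:y}
\end{equation}
The usual estimate of its error is the minimum over $s$ of
$e^{-ys}[e^{-\omega s}+\delta(s)]$. The two terms are equal at $s=S$,
and the estimate is $B^{-\gamma_0(y)}$, where
\begin{equation}
  S\equiv\frac{\ell}{\kappa+2\omega},\qquad
  \gamma_0(y)\equiv\frac{\omega+y}{\kappa+2\omega}.
\end{equation}
We will show that the optimal error is instead $B^{-\gamma(y)}$, with
\begin{equation}
  \gamma(y)\equiv\frac1\pi\arccos\frac{\kappa-2y}{\kappa+2\omega}.
  \label{eq:gamma}
\end{equation}
On $[-\omega,\kappa/2]$, the function $\gamma$ increases from $0$ to
$1/2$ and is strictly concave, and $\gamma_0$ is its chord. Thus,
$\gamma>\gamma_0$ for all four parameters.

For later use, let $g\equiv\gamma_0(0)$, and let $\Gamma(y)$ equal
$\gamma(y)$ for $y\le\kappa/2$ and $\gamma_0(y)$ for $y>\kappa/2$. The
concavity of $\gamma$ and the linearity of $\gamma_0$ give
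\begin{equation}
  \Gamma(lc_1)\le l\gamma(c_1)-(l-1)g\quad(l\ge1),\qquad
  \gamma(c_1)\ge\gamma_0(c_1)=g+\frac{c_1}{\kappa+2\omega}
  \ge\frac{c_1}{\kappa}.
  \label{eq:concave}
\end{equation}

\section{Bayesian inference with a gap kernel}
\label{sec:Bayes}
\subsection{Gap kernel}
We give each coefficient in Eq.~\eqref{eq:norm} an independent centered
Gaussian prior of variance $K^2$. The sums over $j$ and $l$ are
geometric. The covariance of the data is therefore
$\Sigma_{ij}=E_i^2\delta_{ij}+K^2k(i,j)$, with
\begin{equation}
  k(i,j)=\frac{1}{1-X_iX_j}\left[\sum_{n=0}^Me^{-nc_3(s_i+s_j)}
  +\frac{(1+s_i)(1+s_j)}{2}\,
  \frac{e^{-\omega(s_i+s_j)}}{s_i+s_j}\right].
  \label{eq:kernel}
\end{equation}
The last fraction equals
$\int_\omega^\infty e^{-\lambda(s_i+s_j)}d\lambda$, so that all
exponents above the gap $\omega$ are present. The prefactor replaces
the Gaussian kernel in $X$, and it admits scaling functions with
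complex singularities outside the unit disk. With
$r_i\equiv Y_i-c_2s_i$, the likelihood is
\begin{equation}
  W(\vec q)=|2\pi\Sigma|^{-1/2}e^{-\chi^2(\vec q)/2},\qquad
  \chi^2(\vec q)\equiv\vec r^{\,t}\Sigma^{-1}\vec r .
\end{equation}

We will use the standard identity\cite{Kimeldorf}
\begin{equation}
  \chi^2(\vec q)=\min_F\left\{\sum_i\frac{[r_i-F(X_i,s_i)]^2}{E_i^2}
  +\frac{\|F\|^2}{K^2}\right\}.
  \label{eq:ridge}
\end{equation}
To check it, write $F(X_i,s_i)=(V\vec a)_i$, where $\vec a$ lists the
coefficients. Then $VV^t=k$, and the minimum is attained at
$\vec a=K^2V^t\Sigma^{-1}\vec r$.

\subsection{Confidence region and goodness of fit}
\label{sec:Fit}
Consider any fixed set of runs. Let $\Theta$ be a compact set of
parameters that contains the true one and on which all $|X_i|<1$. We
insert the true $F$ in Eq.~\eqref{eq:ridge}. By (A2) and
Eq.~\eqref{eq:budget}, the true parameter satisfies
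\begin{equation}
  \chi^2(\vec q)\le(|\vec\xi|+1)^2+1.
  \label{eq:true}
\end{equation}
Let $t_\alpha$ be the upper $\alpha$ quantile of the chi-square
distribution with $N$ degrees of freedom. Then
\begin{equation}
  \mathcal C_\omega\equiv
  \{\vec q\in\Theta:\chi^2(\vec q)\le(\sqrt{t_\alpha}+1)^2+1\}
\end{equation}
contains the true parameter with probability at least $1-\alpha$. This
is an instance of inference with a prior quadratic bound\cite{Backus}.
It needs neither large $B$ nor a linearization in $\vec q$, and it
includes the systematic error from all omitted corrections. Rejecting
the assumed scaling law when $\mathcal C_\omega$ is empty is a
goodness-of-fit test of level at most $\alpha$.

The test can also select the gap. For $\omega'>\omega$, multiplication
by $e^{-(\omega'-\omega)s}$ does not increase the norm of $\phi$,
because its modulus is at most $1$ for $\re s>0$.
Equation~\eqref{eq:ridge} then gives
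$\mathcal C_{\omega'}\subset\mathcal C_\omega$. Suppose that we only
know $0<\omega_-\le\omega\le\omega_+$, and let $\hat\omega$ be the
largest value in this interval that is not rejected. If
$\mathcal C_\omega$ is not empty, then $\hat\omega\ge\omega$, and
\begin{equation}
  \emptyset\ne\mathcal C_{\hat\omega}\subset\mathcal C_\omega .
  \label{eq:nested}
\end{equation}

\section{Performance of the gap kernel method}
\label{sec:Perf}
\subsection{Procedure and convergence rate}
\label{sec:Proc}
We use sizes in an interval $I=[s_-,s_+]$ with
\begin{equation}
  3\log\ell\le s_-\le\eta_0\ell,\qquad
  s_+=s_-+\frac{\ell}{\kappa+2\omega_-}+2M+2,
\end{equation}
where $\eta_0$ is a small constant. The temperatures have to lie in the
scaling window. We locate it by a preliminary estimate
$(\tilde T,\tilde c)$ of $(T_c,c_1)$, and define
\begin{equation}
  \Theta=\left\{\vec q\in\mathcal P:\
  |T_c-\tilde T|e^{\tilde cs_+}\le\tfrac1{20},\
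  |c_1-\tilde c|s_+\le\tfrac1{20}\right\}.
  \label{eq:box}
\end{equation}
We divide $I$ into cells of length $\ell^{-3}$. Each full cell contains
an integer size, because $L\ge\ell^3$, and we choose one from each. For
each size, we simulate at $T=\tilde T+xe^{-\tilde cs}$, where $x$ runs
over a grid of spacing $\ell^{-3}$ in $[-1/2,1/2]$. All $N=O(\ell^7)$
runs receive the same time $B/N$. We set $\alpha=1/B$.

The estimate $(\hat T_c,\hat c_1,\hat c_2,\hat c_3)$ may be (i) a
maximum point of $W$ on $\Theta$, (ii) a sample of the posterior for
the uniform prior on $\Theta$, (iii) any point of $\mathcal C_\omega$,
or (iv) any point of $\mathcal C_{\hat\omega}$. The last choice does
not use the value of $\omega$.

\begin{theorem}
  \label{th:upper}
  There are constants $\eta_0,C>0$, depending only on
  $\kappa,\omega,\omega_-,M$, and $\mathcal P$, and a constant $B_0$,
  depending also on $K$ and $m$, with the following property. Assume
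  (A1)--(A3), $\vec q\in\Theta$, and $B\ge B_0$. With probability at
  least $1-2/B$, the estimates (i)--(iv) satisfy
  \begin{align}
    |\hat T_c-T_c|&\le e^{Cs_-}B^{-\gamma(c_1)},\nonumber\\
    |\hat c_1-c_1|+|\hat c_2-c_2|&\le e^{Cs_-}B^{-\gamma(0)},
    \label{eq:rates}\\
    |\hat c_3-c_3|&\le e^{Cs_-}B^{-\gamma(-c_3)}.\nonumber
  \end{align}
\end{theorem}

For a convergent series, we take $s_-=3\log\ell$, and the prefactor is
a power of $\log B$. For an asymptotic series, we take $s_-=\eta\ell$,
and the prefactor is $B^{C\eta}$ with $\eta$ as small as we wish.

The method can supply its own preliminary estimate. By
Eqs.~\eqref{eq:rates} and \eqref{eq:concave},
$|\hat c_1-c_1|s_+\to0$, and
\begin{equation}
  |\hat T_c-T_c|e^{\hat c_1s_+}\le
  e^{C's_-}B^{-c_1/\kappa+c_1/(\kappa+2\omega_-)}\to0
\end{equation}
if $\eta_0$ is small. Doubling $B$ changes $s_+$ by $O(1)$. Hence,
after $B_0$ is enlarged, the result at time $B$ is an admissible
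$(\tilde T,\tilde c)$ at time $2B$. The sequence $B_0,2B_0,\dots,B$
costs at most $2B$ and fails with probability at most $4/B_0$. Thus,
$(T_c,c_1)$ has to be known in advance only to a fixed accuracy,
independent of $B$.

We prove Theorem~\ref{th:upper} in Secs.~\ref{sec:Filter} and
\ref{sec:Conv}. There, $a\lesssim b$ means $a\le e^{Cs_-}b$ for
$B\ge B_0$. Since $e^{s_-}\ge\ell^3$, this notation absorbs all
constants and all powers of $\ell$. The exponents $C$ and $c$ are
positive, may change from line to line, and do not depend on $K$, $m$,
or $\eta_0$. We choose $\eta_0$ last, so that
$e^{Cs_-}B^{-c}\le B^{-c/2}$ in the finitely many places where this is
needed.

\subsection{Extraction of a single power}
\label{sec:Filter}
We first construct a linear filter that amplifies a power $e^{ys}$
while it keeps the noise and all corrections above the gap bounded. It
is needed only in the proof.

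\begin{lemma}
  \label{lem:filter}
  Fix $\beta_0\in(0,1]$, an integer $J\ge0$, and $y_{\max}$. For each
  $\beta\in[\beta_0,1]$, there is a linear functional $\Lambda$ of
  functions on $[s_-,s_-+\beta S]$ with the following properties,
  uniformly in $\beta$.
  \begin{itemize}
  \item[(a)] If $|G(s)|\lesssim\delta(s)$, then $|\Lambda[G]|\lesssim1$.
  \item[(b)] If $h$ is analytic with $|h(s)|\lesssim|1+s|^J$ for
    $\re s\ge1$, and $-\omega\le y\le y_{\max}$, then
    $|\Lambda[e^{ys}h]|\lesssim B^{\beta\Gamma(y)}$.
  \item[(c)] If $y$ lies in a fixed compact subset of
    $(-\omega,\kappa/2)$, then
    $B^{\beta\gamma(y)}\lesssim|\Lambda[e^{ys}]|$.
  \end{itemize}
\end{lemma}

\textit{Proof.} We use Laplace inversion in the following form. Let
$0\le a\le1/2$, and let $H$ be analytic with
$|H(p)|\le H_0|1+p|^{-2}$ for $\re p\ge-a$. The Bromwich integral along
$\re p=-a$ shows that $H$ is the Laplace transform of a function of
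$\sigma\ge0$ bounded by $H_0e^{-a\sigma}$.

Put $p_0=\kappa/2+\omega$, $\mu=\beta\ell/\pi$, and
\begin{equation}
  \Psi(p)=\frac{\cosh[\mu\arccos(p/p_0)]}{(1+p)^2}.
\end{equation}
The two boundary values of $\arccos$ on $(1,\infty)$ differ only in
sign, and $\cosh$ is even. Hence $\Psi$ is analytic for $\re p\ge0$.
For complex $w$,
\begin{equation}
  \re\arccos w=\arccos\frac{|w+1|-|w-1|}{2},
  \label{eq:arccos}
\end{equation}
which lies in $[0,\pi/2]$ for $\re w\ge0$. Thus,
$|\Psi|\le B^{\beta/2}|1+p|^{-2}$, and $\Psi$ is the Laplace transform
of a function $\psi$ with $|\psi|\le B^{\beta/2}$. We define
\begin{equation}
  \Lambda[G]=\int_0^{\beta S}\psi(\sigma)e^{-\kappa\sigma/2}
  G(s_-+\sigma)\,d\sigma .
\end{equation}
Property (a) is immediate.

For (b), put $p=\kappa/2-y\le p_0$. Apart from the factor $e^{ys_-}$,
we have to estimate
\begin{equation}
  \int_0^{\beta S}\psi(\sigma)e^{-p\sigma}h(s_-+\sigma)\,d\sigma .
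  \label{eq:int}
\end{equation}
Note that $B^{\beta/2}e^{-p\beta S}=B^{\beta\gamma_0(y)}$. If
$p\le1/\ell$, taking absolute values bounds Eq.~\eqref{eq:int} by
$\lesssim B^{\beta\gamma_0(y)}\le B^{\beta\Gamma(y)}$. If $p>1/\ell$,
extending the integral to infinity changes it by
$\lesssim B^{\beta\gamma_0(y)}$. Laplace inversion with $a=1/2$ gives
\begin{equation}
  h(s_-+\sigma)=(1+\sigma)^{J+2}\int_0^\infty\rho(\lambda)
  e^{-\lambda\sigma}d\lambda,\qquad
  |\rho(\lambda)|\lesssim e^{-\lambda/2}.
\end{equation}
By Fubini's theorem, the extended integral equals
\begin{equation}
  \int_0^\infty\rho(\lambda)\,
  [(1-\partial)^{J+2}\Psi](p+\lambda)\,d\lambda .
\end{equation}
The right-hand side of Eq.~\eqref{eq:arccos} is H\"older continuous
with exponent $1/2$, and it is nonincreasing on the positive axis. On
the disk of radius $\ell^{-2}$ about $p+\lambda$, we therefore have
$\re\arccos(\cdot/p_0)\le\pi\gamma(y)+O(1/\ell)$, so that
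$|\Psi|\lesssim B^{\beta\gamma(y)}$. By Cauchy's estimate, each
derivative costs only a factor $O(\ell^2)$. This proves (b).

For $h=1$, the extended integral is
$\Psi(p)\ge B^{\beta\gamma(y)}/[2(1+p)^2]$, and the tail is at most
$B^{\beta\gamma_0(y)}/p$. Since $\gamma-\gamma_0$ is bounded below by a
positive number on the compact set, (c) follows. \done

\subsection{Convergence of the inferred parameters}
\label{sec:Conv}
\subsubsection{Agreement of the true and inferred laws}
Since $\langle e^{|\vec\xi|^2/4}\rangle=2^{N/2}$, Markov's inequality
gives $t_\alpha\le2N+4\ell$. We work on the event
$|\vec\xi|^2\le t_\alpha$, which has probability $1-1/B$. We first show
that $\chi^2\lesssim1$ at the estimate.

For (iii) and (iv), this follows from Eqs.~\eqref{eq:true} and
\eqref{eq:nested}. For (i) and (ii), note that every parameter in
$\Theta$ assigns to $T=\tilde T+xe^{-\tilde cs}$ the value
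\begin{equation}
  X=e^{(c_1-\tilde c)s}\left[x+(\tilde T-T_c)e^{\tilde cs}\right].
  \label{eq:X}
\end{equation}
Thus, $|X|<0.6$ on the rectangle $[-1/2,1/2]\times I$, and $k(i,i)$ is
bounded. With $D=\operatorname{diag}(E_i^2)$, the eigenvalues of
$D^{-1}\Sigma$ lie between $1$ and $O(NB)$. Hence $\log|\Sigma|$ varies
by $O(N\ell)$ over $\Theta$, and $\chi^2=O(N\ell)$ at a maximum of $W$.

For (ii), a change of the true parameter by at most $B^{-C}$, with $F$
fixed, changes each predicted value by at most $B^{-1/2}$. These
parameters have $\chi^2=O(N)$ by Eq.~\eqref{eq:ridge}, and their prior
mass is at least a fixed negative power of $B$. The posterior mass of
$\{\chi^2>t\}$ is therefore at most $e^{O(N\ell)-t/2}$. This is less
than $1/B$ for some $t=O(N\ell)$, which accounts for the other half of
the failure probability.

By Eq.~\eqref{eq:ridge}, there is now a function $\hat F$ with
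$\|\hat F\|\lesssim1$ whose residuals are $\lesssim E_i$. Let $H(x,s)$
be the difference between $c_2s+F$ and $\hat c_2s+\hat F$ at
$T=\tilde T+xe^{-\tilde cs}$, each evaluated with its own parameters.
At the data points, $|H|\lesssim\delta(s)$. By Eqs.~\eqref{eq:point}
and \eqref{eq:X}, $H$ is analytic and $|H|\lesssim1$ in a complex
neighborhood of the rectangle of fixed width.

We extend the bound from the grid by two classical facts\cite{DeVore}.
First, let $h$ be analytic and bounded by $h_0$ in a fixed neighborhood
of a unit interval. By Bernstein's theorem, a polynomial $P$ of degree
$n=O(\ell)$ approximates it on the interval within $h_0/B$. Second,
Markov's polynomial inequality states that
$\sup|P'|\le2n^2\sup|P|$ there. On a grid with gaps $O(\ell^{-3})$, it
gives $\sup|P|\le2\max_{\rm grid}|P|$ for large $B$. Therefore,
\begin{equation}
  \sup|h|\le2\max_{\rm grid}|h|+3h_0/B .
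\end{equation}
We apply this in $x$ for each size, and then in $s$ on each unit
subinterval of $I$. We obtain $|H|\lesssim\delta(s)$ on the whole
rectangle.

Put $\tau=\hat T_c-T_c$, $d_1=c_1-\hat c_1$, and $d_2=c_2-\hat c_2$.
From now on, $x$ labels the curves $T=\hat T_c+xe^{-\hat c_1s}$. For
$|x|\le1/4$, they stay in the rectangle by Eq.~\eqref{eq:box}. Along
them,
\begin{equation}
  G_x(s)\equiv d_2s+F(xe^{d_1s}+\tau e^{c_1s},s)-\hat F(x,s),\qquad
  |G_x(s)|\lesssim\delta(s)\quad(s\in I).
  \label{eq:G}
\end{equation}

\subsubsection{A rough bound}
Equation~\eqref{eq:box} gives $|d_1|s_+\le1/10$ and
$|\tau|e^{c_1s_+}\le1$. In particular, $|\tau|\le B^{-c}$. At $s=S/2$
and $s=S/2+1$, the quantities $\delta(s)$ and $\tau e^{c_1s}$ and all
correction terms are $\lesssim B^{-c}$. The difference of
Eq.~\eqref{eq:G} at these two points gives
\begin{equation}
  |d_2+f_0(x'e^{d_1})-f_0(x')|\lesssim B^{-c},
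\end{equation}
where $x'=xe^{d_1S/2}$ can take any value in $[-1/5,1/5]$. The choice
$x'=0$ gives $|d_2|\lesssim B^{-c}$. For $x'=x_*$, the difference of
$f_0$ is $d_1x_*f_0'(x_*)+O(d_1^2)$. Its modulus is at least
$m|d_1|/2$ for large $B$. Hence $|d_1|\lesssim B^{-c}$.

\subsubsection{The sharp bound}
The filter also amplifies the terms nonlinear in $\tau$ and $d_1$. To
control them, we increase its strength $\beta$ continuously. Define
\begin{equation}
  u(\beta)=|\tau|B^{\beta\gamma(c_1)}+|d_1|B^{\beta\gamma(0)}.
\end{equation}
By the rough bound, $u(\beta_0)\le1$ for some fixed $\beta_0>0$. We
will prove, uniformly for $\beta\in[\beta_0,1]$, that
\begin{equation}
  u(\beta)\le B^{\beta_0g/2}\quad\Longrightarrow\quad
  u(\beta)\lesssim1.
  \label{eq:boot}
\end{equation}
The conclusion is strictly stronger than the hypothesis. Since $u$ is
continuous, it can then never reach $B^{\beta_0g/2}$, and
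$u(1)\lesssim1$.

Assume the hypothesis, and put
$\varepsilon=uB^{-\beta g}\le B^{-\beta_0g/2}$. For
$s_-\le s\le s_-+\beta S+2M+2$, Eq.~\eqref{eq:concave} gives
$|d_1|s+|\tau|e^{c_1s}\lesssim\varepsilon$. Taylor's theorem at a fixed
order $J\ge1/(\beta_0g)$ gives
\begin{equation}
  F(xe^{d_1s}+\tau e^{c_1s},s)=\sum_{j+l\le J}
  (d_1s)^j(\tau e^{c_1s})^lF_{jl}(x,s)+R_J,\qquad
  |R_J|\lesssim B^{-1/2}.
  \label{eq:Taylor}
\end{equation}
Here, $F_{jl}$ is the coefficient of $a^jt^l$ in $F(xe^a+t,s)$. By
Eq.~\eqref{eq:point} and Cauchy's estimate, it is analytic in $s$ with
$|F_{jl}|\lesssim|1+s|$ for $\re s\ge1$.

Let $U$ be the shift, $(UG)(s)=G(s+1)$. Let $Q$ be a polynomial of
degree at most $2M+2$ with bounded coefficients. The operator $Q(U)$
preserves the hypotheses of Lemma~\ref{lem:filter}(a) and (b). We apply
$\Lambda Q(U)$ to Eq.~\eqref{eq:G} and estimate three kinds of terms.

First, $G_x$ and $R_J$ contribute $\lesssim1$ by (a). The term
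$e^{-\omega s}(\phi-\hat\phi)$ contributes $\lesssim1$ by (b), because
$\Gamma(-\omega)=0$.

Second, a term of Eq.~\eqref{eq:Taylor} with $j+l\ge2$ contributes
\begin{equation}
  \lesssim u^{j+l}B^{\beta[\Gamma(lc_1)-j\gamma(0)-l\gamma(c_1)]}
  \le u\,\varepsilon^{j+l-1}\le uB^{-c}.
\end{equation}
We used $\gamma(0)\ge g$, together with Eq.~\eqref{eq:concave} for
$l\ge1$ and $\Gamma(0)=\gamma(0)$ for $l=0$.

Third, let $\omega_*=c_3$ if $M\ge1$ and $\omega_*=\omega$ if $M=0$.
Both $F_{10}-xf_0'(x)$ and $F_{01}-f_0'(x)$ have the form
$e^{-\omega_*s}h$. They contribute
$\lesssim uB^{\beta[\gamma(y-\omega_*)-\gamma(y)]}$ with $y=0$ and
$y=c_1$, respectively. This is $\lesssim uB^{-c}$, because $\gamma$ is
strictly increasing.

The terms that remain are
\begin{equation}
  Z_x(s)=\tau f_0'(x)e^{c_1s}+[d_2+d_1xf_0'(x)]s
  +\sum_{n=0}^M\left[f_n(x)e^{-nc_3s}-\hat f_n(x)e^{-n\hat c_3s}\right],
\end{equation}
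and we have shown that
\begin{equation}
  |\Lambda[Q(U)Z_x]|\lesssim1+uB^{-c}.
  \label{eq:Z}
\end{equation}
Since $Q(U)e^{ys}=Q(e^y)e^{ys}$, we can isolate each term. Let
$\Pi(U)=\prod_{n=1}^M(U-e^{-nc_3})(U-e^{-n\hat c_3})$.

The choice $Q=(U-1)^2\Pi$ leaves only
$\tau f_0'(x)Q(e^{c_1})e^{c_1s}$. At $x=x_*$,
Lemma~\ref{lem:filter}(c) gives
$|\tau|B^{\beta\gamma(c_1)}\lesssim1+uB^{-c}$.

The choice $Q=(U-1)(U-e^{c_1})\Pi$ leaves only the constant
$(1-e^{c_1})\Pi(1)[d_2+d_1xf_0'(x)]$. Using $x=0$ and $x=x_*$, we get
$(|d_1|+|d_2|)B^{\beta\gamma(0)}\lesssim1+uB^{-c}$.

The sum of these bounds gives $u\lesssim1+uB^{-c}$, and hence
$u\lesssim1$. This proves Eq.~\eqref{eq:boot}. At $\beta=1$, the same
bounds give the first two lines of Eq.~\eqref{eq:rates}.

Last, for $M\ge1$, take $\beta=1$ and
$Q=(U-1)^2(U-e^{c_1})\Pi/(U-e^{-c_3})$. This leaves only
$f_1(x)Q(e^{-c_3})e^{-c_3s}$. One factor of $Q(e^{-c_3})$ is
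$e^{-c_3}-e^{-\hat c_3}$. The others are bounded away from zero,
because $c_3^+<2c_3^-$. Equation~\eqref{eq:Z}, (A3), and
Lemma~\ref{lem:filter}(c) give
$|\hat c_3-c_3|B^{\gamma(-c_3)}\lesssim1$. This completes the proof of
Theorem~\ref{th:upper}. \done

\subsection{Limit for any method}
\label{sec:Lower}
We now allow any method based on Eq.~\eqref{eq:data}. It may choose the
size, temperature, and duration of each run from the earlier results.
In Secs.~\ref{sec:Lower} and \ref{sec:Fixed}, we assume $K\ge3$ and
$m\le1/10$, and we fix an interior point $\vec q$ of $\mathcal P$.
Constants may depend on $\vec q$.

\begin{theorem}
  \label{th:lower}
  Choose one parameter, with $y$ as in Eq.~\eqref{eq:y}. Let
  $\Delta=\varepsilon_0B^{-\gamma(y)}/\ell$, where $\varepsilon_0>0$ is
  a sufficiently small constant. For large $B$, there are two systems
  that satisfy (A1)--(A3) with $R=0$, one with parameters $\vec q$ and
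  one with the chosen parameter increased by $\Delta$, such that every
  method makes an error of at least $\Delta/2$ with probability at
  least $1/4$ for one of them.
\end{theorem}

Thus, none of the exponents in Eq.~\eqref{eq:rates} can be increased.
The reason is that corrections above the gap can imitate a power below
it, within the noise, at all sizes simultaneously.

\begin{lemma}
  \label{lem:hide}
  Fix $y\in(-\omega,\kappa/2)$ and an integer $j\ge0$. There is a real
  function $r(s)=\int_\omega^\infty\rho(\lambda)e^{-\lambda s}d\lambda$
  such that, for all $s>0$,
  \begin{equation}
    \int|\rho|\,d\lambda\le C\ell^jB^{\gamma(y)},\qquad
    |s^je^{ys}-r(s)|\le C\ell^jB^{\gamma(y)}\delta(s).
  \end{equation}
\end{lemma}

\textit{Proof.} Let $p_0=\kappa/2+\omega$ and $p=\kappa/2-y\in(0,p_0)$.
Let $\mathcal D$ be the right half-plane with the slit $[p_0,\infty)$
removed. The function
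\begin{equation}
  \Phi(w)=\frac{\exp[-(\ell/\pi)\arccos(w/p_0)]}{1+w}
\end{equation}
is analytic and nonzero in $\mathcal D$. By Eq.~\eqref{eq:arccos},
$|(1+w)\Phi|$ is at most $1$. It equals $1$ on the slit, $B^{-1/2}$ on
the imaginary axis, and $B^{-\gamma(y)}$ at $w=p$. We write Cauchy's
formula for $\Phi(p)e^{-ps}$, divide by $\Phi(p)$, and differentiate
$j$ times:
\begin{equation}
  s^je^{-ps}=\frac1{2\pi i}\int_{\partial\mathcal D}\Phi(w)e^{-ws}
  (-\partial_p)^j\left[\frac1{\Phi(p)(w-p)}\right]dw .
\end{equation}
The arcs at infinity do not contribute, because the integrand is
$O(|w|^{-2})$. On $\partial\mathcal D$, the differentiated bracket is
at most $C\ell^jB^{\gamma(y)}/|1+w|$. We multiply by $e^{\kappa s/2}$
and take the real part. The two sides of the slit give $r(s)$, with
$\lambda=w-\kappa/2\ge\omega$. The imaginary axis gives the stated
error. \done

\textit{Proof of Theorem~\ref{th:lower}.} Consider, for all $T$, the
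reference law
\begin{equation}
  \log A=c_2s+\tanh X+e^{-c_3s},
  \label{eq:ref}
\end{equation}
where the last term is omitted if $M=0$. Since $|\tanh X|\le\tan1$ in
the unit disk, its norm is less than $2$. It satisfies (A3) with
$x_*=1/5$. The second system is Eq.~\eqref{eq:ref} with the shifted
parameter. We expand it about $\vec q$. For $c_2$, $c_1$, $c_3$, and
$T_c$, respectively, the additional terms are
\begin{equation}
  \begin{gathered}
  \Delta s,\qquad
  \sum_{j=1}^J\frac{(\Delta s)^j}{j!}(X\partial_X)^j\tanh X,\\
  \sum_{j=1}^J\frac{(-\Delta s)^j}{j!}e^{-c_3s},\qquad
  \sum_{j=1}^{J}\frac{(-\Delta e^{c_1s})^j}{j!}\partial_X^j\tanh X .
  \end{gathered}
  \label{eq:terms}
\end{equation}
All derivatives of $\tanh$ that occur are bounded on the real axis and
in the unit disk.

For $c_1$ and $c_3$, we take $(J+1)\gamma(y)\ge1/2$. The remainder is
at most $C(\Delta s)^{J+1}\le C'\varepsilon_0\delta(s)$. For $T_c$, we
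take the largest $J$ with $Jc_1<\kappa/2$, and put $t=\Delta e^{c_1s}$.
The remainder is at most $Ct^{J+1}$ for $t\le1$ and $Ct^J$ for $t\ge1$.
In both cases it is at most
$Ct^{\kappa/(2c_1)}\le C\varepsilon_0\delta(s)$, because
$\gamma(c_1)\ge c_1/\kappa$.

Each term of Eq.~\eqref{eq:terms} has the form
$\Delta^jh(X)s^{j'}e^{y's}$, with $j'\le j$,
$-\omega<y'<\kappa/2$, and $\gamma(y')\le j\gamma(y)$ by
Eq.~\eqref{eq:concave}. We replace $s^{j'}e^{y's}$ by the function $r$
of Lemma~\ref{lem:hide}. The new term is of the form
$e^{-\omega s}\phi$ with norm at most $C\varepsilon_0$, and the error
of the replacement is at most $C\varepsilon_0\delta(s)$. The first
system is Eq.~\eqref{eq:ref} at $\vec q$ plus these new terms. For
small $\varepsilon_0$, its norm is at most $3$, and the two values of
$\log A$ differ by at most $\delta(s)$ for all $T$ and $s>0$.

Given the earlier results, a run therefore contributes at most
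$\delta(s_i)^2/(2E_i^2)$ to the relative entropy of the two
distributions of the data. By the chain rule and
Eq.~\eqref{eq:budget}, the total is at most $1/2$. We finish by Le
Cam's two-point argument\cite{Tsybakov}. Pinsker's inequality bounds
the total variation distance by $\sqrt{(1/2)/2}=1/2$. Every test
between the two systems thus fails with probability at least $1/4$ for
one of them. An estimate with an error less than $\Delta/2$ would
identify the system, and the theorem follows. \done

\subsection{Limit for a fixed cutoff}
\label{sec:Fixed}
Next, we show that the gain from $\gamma_0$ to $\gamma$ is out of reach
for the usual forms of the analysis.

\begin{theorem}
  \label{th:fixed}
  Fix an integer $n$. There is a constant $C$ such that the following
  statements hold for large $B$.
  \begin{itemize}
  \item[(a)] For methods that use a preassigned set of at most $n$
    sizes, which may depend on $B$, Theorem~\ref{th:lower} holds with
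    $\Delta=B^{-\gamma_0(y)}/\ell^C$.
  \item[(b)] Suppose that $T_c$ is known and that all data are taken at
    $T_c$, for any number of preassigned sizes $s_1<s_2<\cdots$ and any
    preassigned durations. Let $\hat c_2=\sum_iw_iY_i$, where the
    weights are not random, satisfy $\sum_iw_is_i=1$, and change sign
    at most $n$ times. Then the root-mean-square error is at least
    $B^{-\gamma_0(0)}/\ell^C$ for some system that satisfies
    (A1)--(A3).
  \end{itemize}
\end{theorem}

Part (a) includes the analyses with four or five sizes in
Ref.~\onlinecite{Harada15}, however the hyperparameters are chosen.
Part (b) shows that more sizes do not help a fit with a fixed cutoff
and given hyperparameters, even in the simplest problem. Indeed, at
$X=0$ the composite kernel for $\log A$ is a positive diagonal matrix
$D$ plus $\sum_{l=0}^M\theta_l^2e^{-lc_3(s_i+s_j)}$. For given $c_3$
and hyperparameters, the maximum-likelihood weights are
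$\vec w\propto\Sigma^{-1}\vec s$. Hence
$D_{ii}w_i\propto s_i-\sum_{l=0}^Ma_le^{-lc_3s_i}$ for some $a_l$. By
Rolle's theorem, this changes sign at most $M+1$ times. The same
argument applies to a weighted least-squares fit with a fixed number of
given powers.

\textit{Proof.} Take $n'\le n+1$ distinct nodes $t_l\in(0,S]$, and put
$\zeta=e^{-s/S}$. Let $P$ be the polynomial of degree less than $n'$
that interpolates
\begin{equation}
  H(\zeta)=s^je^{(\omega+y)s}=(-S\log\zeta)^j\zeta^{-(\omega+y)S}
\end{equation}
at the nodes ($P=0$ if there is none). On $[1/e,1]$, the derivatives of
$H$ up to order $n$ are at most $\ell^CB^{\gamma_0(y)}$. By Newton's
interpolation formula, the coefficients of $P$ obey a bound of the same
form. Thus, $r(s)=e^{-\omega s}P(e^{-s/S})$ is a finite sum of powers
with exponents at least $\omega$ and with total amplitude at most
$\ell^CB^{\gamma_0(y)}$. It equals $s^je^{ys}$ at the nodes. Since
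$\delta(s)=e^{-\omega S}e^{\kappa(s-S)/2}$ and $y<\kappa/2$, bounding
the two terms separately gives
\begin{equation}
  |s^je^{ys}-r(s)|\le\ell^CB^{\gamma_0(y)}\delta(s)\qquad(s\ge S).
  \label{eq:tail}
\end{equation}

For (a), we take the simulated sizes below $S$ as the nodes. The bounds
of Lemma~\ref{lem:hide} then hold at all simulated sizes, with
$\ell^CB^{\gamma_0}$ in place of $C\ell^jB^{\gamma}$. Moreover,
$\gamma_0(jc_1)\le j\gamma_0(c_1)$ and $\gamma_0(c_1)\ge c_1/\kappa$.
The proof of Theorem~\ref{th:lower} now applies with $\gamma_0$ in
place of $\gamma$.

For (b), take $j=1$ and $y=0$. The derivatives of both $-\log\zeta$ and
$\zeta^{-\omega S}$ alternate in sign on $(0,1]$, so that
$(-1)^{n'}H^{(n')}\ge0$. By the remainder formula of interpolation,
$s-r(s)$ has the sign of $\prod_l(s-t_l)$. We place a node at each sign
change of the weights among the sizes below $S$. If necessary, we add
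the node $S$ to reverse the overall sign. Then $w_i[s_i-r(s_i)]\le0$
for all $s_i<S$.

Let $\Delta=B^{-\gamma_0(0)}/\ell^C$, and add the admissible correction
$\Delta\,r(s)$ to Eq.~\eqref{eq:ref}. This leaves $c_2$ unchanged. By
Eqs.~\eqref{eq:tail} and \eqref{eq:budget} and the Cauchy--Schwarz
inequality, it changes the mean of $\hat c_2$ by
\begin{equation}
  \Delta-\Delta\sum_iw_i[s_i-r(s_i)]
  \ge\Delta-\sum_{s_i\ge S}|w_i|\delta(s_i)\ge\Delta-\sigma,
\end{equation}
where $\sigma^2=\sum_iw_i^2E_i^2$ is the variance of $\hat c_2$. Either
$\sigma\ge\Delta/3$, or the modulus of the bias is at least $\Delta/3$
for one of the two systems. \done

\subsection{Ising model on cubic lattices}
To show the size of the gain, we evaluate the exponents for the
three-dimensional Ising class, assuming that (A1)--(A3) describe it. We
take $c_1=1.587$, $c_3=0.83$, and $z\approx0.4$ from
Ref.~\onlinecite{Hasenbusch}, so that $\kappa=3.4$. If no correction is
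fitted explicitly ($M=0$), the gap is $\omega=0.83$. If the leading one
is fitted ($M=1$), we take $\omega=1.6$, the value used in the estimate
of the effort in that reference.

An accuracy $\epsilon$ needs a time $\epsilon^{-1/\gamma}$, apart from
the prefactor in Theorem~\ref{th:upper}. Table~\ref{tab:cost} lists the
exponents. For $M=1$, one more digit of $\nu=1/c_1$ asymptotically
costs a factor of about $1.1\times10^3$ instead of $1.3\times10^4$.
Even with $M=0$, which assumes no correction exponent, the gap kernel
has a smaller cost exponent (3.77) than a conventional fit that
includes the leading correction (4.13).

\begin{table}[h]
  \caption{Exponent of the computer time for $\kappa=3.4$. The entries
    are values of the formulas in Sec.~\ref{sec:Scaling}.}
  \label{tab:cost}
  \begin{ruledtabular}
  \begin{tabular}{ccccc}
    $M$ & $\omega$ & Parameter & Conventional, $1/\gamma_0$
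      & Gap kernel, $1/\gamma$\\ \hline
    0 & 0.83 & $c_1,c_2$ & 6.10 & 3.77\\
    0 & 0.83 & $T_c$     & 2.09 & 2.06\\
    1 & 1.6  & $c_1,c_2$ & 4.13 & 3.05\\
    1 & 1.6  & $T_c$     & 2.07 & 2.04\\
    1 & 1.6  & $c_3$     & 8.57 & 4.51
  \end{tabular}
  \end{ruledtabular}
\end{table}

\section{Summary}
\label{sec:Summary}
We have extended the composite kernel by one closed-form term that
represents all power-law corrections above a gap. For the resulting
method, we proved that the critical temperature, the critical
exponents, and the leading correction exponent converge with the powers
$\gamma(y)$ of Eq.~\eqref{eq:gamma}. These powers are strictly larger
than the limit $\gamma_0(y)$ for a bounded number of preassigned sizes,
and no method can exceed them. The gain comes from the small systems.
Their precise data constrain the omitted corrections collectively,
although no individual exponent above the gap is inferred. The same
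kernel gives a confidence region and a test of fit for any data set,
and the test selects the gap without loss in the convergence rate.

The results have the following limits. They assume the analytic scaling
law and the Gaussian noise of Sec.~\ref{sec:Scaling}, which we have not
derived for a specific lattice model. Logarithmic corrections are not
treated, and the confidence region requires a valid bound $K$. The
lower bounds describe the worst case over corrections above $\omega$,
so further knowledge of their exponents can give a faster rate.
Finally, we chose the dense grid of Sec.~\ref{sec:Proc} to simplify the
proof, and we did not optimize the prefactor or $B_0$. How much of the
asymptotic gain is available at present computer times has to be
determined numerically.

\end{document}
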